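\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\tikzset{>=stealth,
  v/.style={circle,draw,fill=white,inner sep=0pt,minimum size=6mm,font=\small}}

\title{A Short Disproof of the Laborde--Payan--Xuong Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\lambda(D)$ be the largest number of vertices on a path of a digraph $D$. Ai, Wang and Zhao recently showed that for each $\ell\ge28$ there is an oriented graph $D$ with $\ell(\ell+3)$ vertices and $\lambda(D)=\ell$ in which every stable set misses some longest path. This refuted a 1982 conjecture of Laborde, Payan and Xuong, and with it the Directed Path Partition Conjecture. We give a shorter, self-contained proof, by attaching copies of a $12$-vertex gadget to a transitive tournament. The proof works for every $\ell\ge24$ and every number of vertices from $13\ell$ upwards. Its smallest example has $312$ vertices.
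\end{abstract}

\section{Introduction}\label{sec:intro}

Digraphs are finite, without loops or parallel arcs, and those without a pair of opposite arcs are \emph{oriented graphs}. Paths are directed and do not repeat vertices. We write $|P|$ for the \emph{order} of a path $P$, that is, its number of vertices; a piece of a path may be empty, and then has order $0$. The largest order of a path in a digraph $D$ is $\lambda(D)$, and the paths of this order are the \emph{longest paths}. A vertex set is \emph{stable} if it spans no arc. The subdigraphs obtained by keeping and by deleting a vertex set $Y$ are $D[Y]$ and $D-Y$. Reversing every arc of $D$ gives its \emph{converse}. For vertices or vertex sets $A$ and $B$, we write $A\to B$ to say that all arcs from $A$ to $B$ are present.

By the Gallai--Hasse--Roy--Vitaver theorem (see~\cite{Gallai,Roy}), $\lambda(D)$ stable sets suffice to cover the vertices of $D$. The following conjecture of Laborde, Payan and Xuong~\cite{LPX} would have allowed one to find them one at a time, lowering $\lambda$ at each step.

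\begin{conjecture}\label{conj:LPX}
In each digraph, some stable set contains a vertex of every longest path.
\end{conjecture}

This is true for symmetric digraphs~\cite{LPX}, for digraphs of stability number at most two~\cite{Havet}, and for several other classes; see, for instance,~\cite{GGM}. When $\lambda(D)\ge2$, it is the case $q=1$ of the Directed Path Partition Conjecture, which was studied in~\cite{FADDO} and whose history is told in~\cite{Frick}.

\begin{conjecture}\label{conj:DPPC}
If $D$ is a digraph and $q$ is an integer with $1\le q<\lambda(D)$, then some $A\subseteq V(D)$ satisfies $\lambda(D[A])\le q$ and $\lambda(D-A)\le\lambda(D)-q$.
\end{conjecture}

Both conjectures were disproved by Ai, Wang and Zhao~\cite{AWZ}. Their main theorem is the case $\ell\ge28$, $n=\ell(\ell+3)$ of the following statement, of which we give a short proof.

\begin{theorem}\label{thm:main}
For all integers $\ell\ge24$ and $n\ge13\ell$, there is an oriented graph $D$ with $n$ vertices and $\lambda(D)=\ell$ in which every stable set is disjoint from some longest path.
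\end{theorem}

\begin{corollary}[\cite{AWZ}]\label{cor:main}
Conjectures~\ref{conj:LPX} and~\ref{conj:DPPC} both fail for oriented graphs.
\end{corollary}

The plan of the proof comes from~\cite{AWZ}. A stable set meeting all longest paths must contain some vertex $z_i$ of a fixed longest path $z_1\dots z_\ell$. This vertex is adjacent to all of a private gadget except for a triangle, so the stable set has at most one vertex in the gadget, and a longest path through the gadget avoids that vertex. The use of converse gadgets for small $i$ is also taken from~\cite{AWZ}.

We simplify both halves of this plan. First, we change the gadget of~\cite{AWZ} by deleting its two central vertices and placing a backward triangle on their three other neighbours. A path in the new gadget is bounded by cutting it once, where it first reaches the distinguished triangle. This replaces the classification of segments and the four-case analysis of~\cite[Lemma~2.1]{AWZ}. Second, we turn $z_1\dots z_\ell$ into a transitive tournament. A stable set then contains at most one of its vertices, so the others can be reused in the path that avoids the set. The blocks of~\cite{AWZ}, in which each gadget receives long paths of its own, are no longer needed, and neither are the two lemmas about them.

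Section~\ref{sec:gadget} treats the gadget, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:main}. No outside result is used in either section. We end with some remarks in Section~\ref{sec:remarks}.

\section{The gadget}\label{sec:gadget}

The gadget $G$ has twelve vertices $x_i,u_i,t_i,w_i$, where $i\in\mathbb Z_3$, and its arcs are given by
\[
x_i\to\{u_i,\,w_i\},\qquad
u_i\to\{x_{i+1},\,t_{i+1}\},\qquad
t_i\to\{u_i,\,t_{i+1}\},\qquad
w_i\to\{x_{i+1},\,w_{i-1}\};
\]
see Figure~\ref{fig:gadget}. It is an oriented graph, and adding $1$ to all indices is an automorphism. Put $X=\{x_0,x_1,x_2\}$, $T=\{t_0,t_1,t_2\}$ and $W=\{w_0,w_1,w_2\}$. The sets $T$ and $W$ induce directed triangles, which turn in opposite directions.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\foreach \i/\a in {0/90,1/-30,2/-150}{
  \node[v,fill=black!15] (t\i) at (\a:3.5) {$t_{\i}$};
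  \node[v] (x\i) at (\a:2) {$x_{\i}$};
}
\foreach \i/\a in {0/30,1/-90,2/150}{
  \node[v] (u\i) at (\a:2.4) {$u_{\i}$};
  \node[v] (w\i) at (\a:0.9) {$w_{\i}$};
}
\foreach \i/\j in {0/1,1/2,2/0}{
  \draw[->] (x\i) -- (u\i);
  \draw[->] (x\i) -- (w\i);
  \draw[->] (u\i) -- (x\j);
  \draw[->] (u\i) -- (t\j);
  \draw[->] (t\i) -- (u\i);
  \draw[->] (t\i) to[bend left=55] (t\j);
  \draw[->] (w\i) -- (x\j);
  \draw[->] (w\j) -- (w\i);
}
\foreach \p/\q in {x0/w0,w0/w2,w2/w1,w1/x2,x2/u2,u2/t0,t0/u0,u0/x1,x1/u1,u1/t2}{
  \draw[->,line width=1.5pt] (\p) -- (\q);
}
\end{tikzpicture}
\caption{The gadget, with $T$ in grey and the path of Lemma~\ref{lem:witness} in bold.}
\label{fig:gadget}
\end{figure}

\begin{lemma}\label{lem:gadget}
A path $P$ of $G$ that starts in $X$ has order at most $11$, and at most $10$ unless it ends in $T$.
\end{lemma}

\begin{proof}
As $G-T$ has nine vertices, we may suppose that $P$ meets $T$ and, by symmetry, that it does so first at $t_0$. Outside $T$, the only in-neighbour of $t_0$ is $u_2$, and the only in-neighbour of $u_2$ is $x_2$. So
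\[
P=P_1\;x_2u_2t_0\;P_2,
\]
where $P_1$ avoids $T$.

The path $P_1x_2$ has both ends in $X$; divide it into \emph{steps} at its vertices of $X$. In $G-T$, the vertex $u_i$ leads only to $x_{i+1}$, while the exits from $W$ at $w_i,w_{i-1},w_{i-2}$ lead to $x_{i+1},x_i,x_{i-1}$, respectively. A step from $x_i$ is therefore either \emph{forward}, namely $x_iu_ix_{i+1}$ or $x_iw_ix_{i+1}$, or \emph{backward}, namely $x_iw_iw_{i-1}w_{i-2}x_{i-1}$. Two backward steps would share $W$, and consecutive steps in opposite directions would return to their starting point. Hence $P_1x_2$ consists of at most two forward steps or of a single backward step. In particular,
\begin{equation}\label{eq:before}
|P_1|\le4,\qquad\text{and $P_1$ contains $x_1$ or $w_1$ unless it is empty.}
\end{equation}

Now follow $P$ from $t_0$. Since $x_2$, $u_2$ and $t_0$ cannot be entered again, there is no way on from $t_2$, and the moves available before $W$ is reached are
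\[
t_0\to\{u_0,t_1\},\quad u_0\to\{x_1,t_1\},\quad t_1\to\{u_1,t_2\},\quad x_1\to\{u_1,w_1\},\quad u_1\to t_2.
\]
If $P_2$ does not use the arc $x_1w_1$, it is thus a subsequence of $u_0x_1u_1t_2$ or of $u_0t_1u_1t_2$. Then $|P|\le4+3+4=11$, and equality forces $P$ to end at $t_2$. If $P_2$ does use $x_1w_1$, then $P_1$ is empty by~\eqref{eq:before}. Moreover, $P_2$ begins with $u_0x_1w_1$ and can continue only along $w_0w_2x_0$, where it must stop. Then $|P|\le3+6=9$.
\end{proof}

\begin{lemma}\label{lem:witness}
For each $t\in T$, there is a path of order $11$ from $X$ to $T$ in $G-t$.
\end{lemma}

\begin{proof}
By symmetry let $t=t_1$, and take $x_0\,w_0\,w_2\,w_1\,x_2\,u_2\,t_0\,u_0\,x_1\,u_1\,t_2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Fix $\ell\ge24$. Start with the transitive tournament on $Z=\{z_1,\dots,z_\ell\}$, in which $z_a\to z_b$ whenever $a<b$. Take digraphs $G_1,\dots,G_\ell$, disjoint from each other and from $Z$, where $G_i$ is a copy of $G$ for $i\ge13$ and a copy of its converse for $i\le12$. Let $X_i$ and $T_i$ be the copies of $X$ and $T$ in $G_i$. Add the arcs
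\begin{align}
&z_{i-11}\to X_i, && V(G_i)\setminus T_i\to z_i, && T_i\to z_{i+1} && \text{for } i\ge13,\label{eq:high}\\
&X_i\to z_{i+11}, && z_i\to V(G_i)\setminus T_i, && z_{i-1}\to T_i && \text{for } i\le12,\label{eq:low}
\end{align}
omitting those that would involve $z_0$ or $z_{\ell+1}$. The result is an oriented graph $D_\ell$ with $13\ell$ vertices.

The two rules are mirror images. Reversing all arcs and renaming each $z_j$ as $z_{\ell+1-j}$ preserves the tournament, and turns $G_i$ with the arcs~\eqref{eq:low} into a copy of $G$ attached by~\eqref{eq:high} at the index $\ell+1-i$. This index is at least $13$ because $\ell\ge24$. So, when dealing with $Z$ and a single gadget $G_i$, we may assume that $i\ge13$.

\begin{lemma}\label{lem:lambda}
$\lambda(D_\ell)=\ell$.
\end{lemma}

\begin{proof}
The path $z_1\dots z_\ell$ has order $\ell$. Write an arbitrary path as $P=R_0z_{a_1}R_1\dots z_{a_s}R_s$, where $s\ge0$ and the possibly empty pieces $R_j$ avoid $Z$. Put $a_0=0$ and $a_{s+1}=\ell+1$. It suffices to show that
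\begin{equation}\label{eq:gap}
|R_j|\le a_{j+1}-a_j-1\qquad(0\le j\le s),
\end{equation}
since summing gives $|P|\le s+(\ell+1)-(s+1)=\ell$.

Write $R,a,b$ for $R_j,a_j,a_{j+1}$. If $R$ is empty, then $a<b$ by the orientation of the tournament, as required. Otherwise $R$ lies in a single gadget $G_i$. Mirroring does not change $b-a$, so assume that $i\ge13$. By~\eqref{eq:high}, we have $a\in\{0,i-11\}$ and $b\ge i$, and $b=i$ is possible only if $R$ ends outside $T_i$. If $a=0$, then $|R|\le12\le b-1$. If $a=i-11$, then $R$ starts in $X_i$, so Lemma~\ref{lem:gadget} gives $|R|\le10$ when $b=i$ and $|R|\le11$ when $b>i$. This proves~\eqref{eq:gap}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S$ be a stable set of $D_\ell$. If $S$ misses $Z$, it misses the longest path $z_1\dots z_\ell$. Otherwise $S\cap Z=\{z_i\}$ for some $i$, as $Z$ induces a tournament, and by mirroring we may assume that $i\ge13$. All vertices of $G_i$ outside the triangle $T_i$ are adjacent to $z_i$, so $S\cap V(G_i)\subseteq\{t\}$ for some $t\in T_i$. Lemma~\ref{lem:witness} provides a path $Q$ of order $11$ from $X_i$ to $T_i$ in $G_i-t$. Then
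\[
z_1\dots z_{i-11}\;Q\;z_{i+1}\dots z_\ell,
\]
whose last piece is empty if $i=\ell$, is a path of order $(i-11)+11+(\ell-i)=\ell$ that misses $S$. By Lemma~\ref{lem:lambda}, it is a longest path.

This settles the case $n=13\ell$. For larger $n$, add $n-13\ell$ isolated vertices, which leaves the set of longest paths unchanged.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The oriented graph $D_\ell$ violates Conjecture~\ref{conj:LPX}. If $\lambda(D_\ell[A])\le1$, then $A$ is stable, and so $\lambda(D_\ell-A)=\ell$. Thus $D_\ell$ also violates Conjecture~\ref{conj:DPPC} for $q=1$.
\end{proof}

\section{Further remarks}\label{sec:remarks}

\begin{remark}
The examples in~\cite{AWZ} have connected underlying graphs, and the same can be arranged here for every $n\ge13\ell$. Instead of leaving the extra vertices isolated, give each of them a single arc to $z_\ell$. Since $z_\ell$ has no out-neighbour, they lie only on paths of order at most $2$.
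\end{remark}

\begin{remark}
The rule~\eqref{eq:high} cannot be used at $i=12$. Indeed, the path $t_0u_0t_1u_1t_2u_2x_0w_0x_1w_1x_2w_2$ of $G$ has order $12$ and ends outside $T$, so appending $z_{12}\dots z_\ell$ to it would give a path of order $\ell+1$. This accounts for the threshold $\ell\ge24$.
\end{remark}

Ai, Wang and Zhao~\cite[Question~5.5]{AWZ} ask for the least value of $\lambda$ in a counterexample to Conjecture~\ref{conj:LPX}. They obtain the upper bounds $28$ for oriented graphs and $26$ for digraphs, from examples with $868$ and $754$ vertices. The oriented graph $D_{24}$, with $312$ vertices, lowers both bounds to $24$. The argument of Section~\ref{sec:proof} uses only the order of $G$, the triangle $T$ and Lemmas~\ref{lem:gadget} and~\ref{lem:witness}, so a smaller gadget would lower them further.

\begin{question}
Is there an oriented graph on fewer than $12$ vertices, with a vertex set $X$ and a directed triangle $T$, such that all paths of maximum order among those starting in $X$ end in $T$, and each vertex of $T$ is avoided by one of these paths?
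\end{question}

\end{document}
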